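\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ov}{\overline}

\title{Arithmetic monodromy on the horizontal cycles of determinantal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
M. Zach split the vanishing homology of a smoothable isolated Cohen-Macaulay
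codimension $2$ singularity of type $2$ into one vertical cycle and a horizontal
part. We study the monodromy group on the horizontal part for essentially
isolated determinantal singularities of every type. It is a product of groups
which are arithmetic in all odd dimensions, and arithmetic in dimension $2$
unless their lattice is hyperbolic. In even dimensions which are small
compared to the matrix we determine the group and the set of vanishing cycles
exactly.
\end{abstract}

\vspace{0.5cm}
The main theorem of \cite{Z16} and its later extensions explain which part of
the homology of a determinantal Milnor fiber comes from a Grassmannian. The
remaining, horizontal part appears there only as an abstract group. For
complete intersections much more is known: the homology is a vanishing lattice,
and by theorems of W. Janssen and W. Ebeling its monodromy group is arithmetic,
apart from the hyperbolic singularities. We extend these theorems to the
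horizontal cycles of determinantal singularities, see theorem \ref{thm:Main}.
The result covers all matrix sizes and ranks in dimension $2$ and in every odd
dimension, as well as a range of higher even dimensions. Smoothability is not
needed, and the singular locus of the Tjurina transform may be arbitrary.

Section 1 contains the definitions, the results we quote, the main theorem and
an example. In section 2 we study the discriminant and show that certain
hypersurface singularities leave their vanishing cycles in every determinantal
singularity of a given type. Section 3 applies this to the monodromy group. Its
longest part treats surfaces with small matrices, which include those of
\cite{Z16}.

\section{Known facts and setup}

We fix $m\ge n\ge t\ge 1$ and put
\[
 M=\Hom(\CC^n,\CC^m),\quad r=t-1,\quad k=n-r,\quad
 G=\operatorname{Gr}(k,n),\quad g=\dim G=kr .
\]
Homology has integer coefficients unless others are shown.

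\begin{definition}[\cite{EGZ}]
A germ $A:(\CC^N,0)\to(M,0)$ defines an essentially isolated determinantal
singularity (EIDS) $X_0=\{\rank A<t\}$ of type $(m,n,t)$ if, in a punctured
neighborhood of $0$, it is transverse to the strata of matrices of rank
$0,\dots,r$. We always assume that the dimension $d=N-k(m-r)$ is positive.
\end{definition}

By the Hilbert-Burch theorem an isolated Cohen-Macaulay codimension $2$ (ICMC2)
singularity of Cohen-Macaulay type $t$ is an EIDS of type $(t+1,t,t)$. In this
case $G=\PP^{t-1}$. Isolated complete intersection singularities (ICIS) are the
case $t=1$.

\subsection{The Tjurina transform and its vanishing cycles}

The \emph{Tjurina transform} of a holomorphic map $A'$ with values in $M$ is
\[
 Y(A')=\{(x,K): K\in G,\ A'(x)|_K=0\}.
\]
It is the zero scheme of a section of the bundle $E=\Hom(K,\CC^m)$ and has
expected dimension $d$. We call a point \emph{regular} if this section is
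transverse to zero there, and \emph{singular} otherwise. The projection to $G$
is denoted by $L$.

A germ $A$ with $A(0)=0$ is \emph{admissible} if $Y(A)$ is regular over a
punctured neighborhood of $0$. The matrix of an EIDS is admissible, because
$\{(\varphi,K):\varphi|_K=0\}\to M$ is equivariant and the rank strata are the
orbits. From now on $A$ is any admissible germ. Choose a closed Milnor ball $B$,
so that $Y(A)$ is regular over $B\setminus\{0\}$ and transverse to all
concentric spheres in $B$.

Let $\cP$ be a finite dimensional vector space of holomorphic maps from a
neighborhood of $B$ to $M$, containing the polynomial maps of degree $\le 3$.
For $P\in\cP$ set $Y_P=Y(A+P)\cap(B\times G)$. Let $\Omega\subset\cP$ be the
open set of those $P$ for which $Y(A+P)$ is regular along $\partial B\times G$
and transverse to it. The \emph{discriminant} $D\subset\Omega$ consists of the
$P$ for which $Y_P$ has a singular point. Let $S\subset\Omega$ be a small ball
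around $0$. Over $S\setminus D$ the $Y_P$ form a fiber bundle, whose fiber we
call $Y$.

Thus $Y$ is the Tjurina transform of a stabilization of $A$. If
$N<(k+1)(m-r+1)$, then $Y$ is isomorphic to the Milnor fiber $X_\varepsilon$.
This holds for all surfaces and for ICMC2 threefolds.

\begin{definition}
The horizontal lattice is $\Lambda=\ker(L_*:H_d(Y)\to H_d(G))$ with the
intersection form. The monodromy group $\Gamma$ is the image of
$\pi_1(S\setminus D)$ in $\operatorname{Aut}\Lambda$. The set
$\Delta\subset\Lambda$ of vanishing cycles consists of the classes, with both
signs, of the spheres which vanish along a path in $S\setminus D$ ending at a
fiber whose only singular point is a node.
\end{definition}

Let $V_1,\dots,V_\nu\subset\{0\}\times G$ be the connected components of the
singular locus of $Y_0$. Choose disjoint closed neighborhoods $T_i$ of them in
the interior of $B\times G$, with boundaries transverse to $Y_0$. For $S$ small
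the family is trivial outside the $T_i$. Let $\Delta_i\subset\Delta$ be the set
of cycles vanishing at nodes in $T_i$, and $\Lambda_i$ its span. Let
$\Gamma_i\subset\operatorname{Aut}\Lambda_i$ be generated by the
Picard-Lefschetz transformations of the elements of $\Delta_i$.

\subsection{Vanishing lattices}

For odd $d$ the Picard-Lefschetz transformation $s_\delta$ is a symplectic
transvection. For even $d$ it is a reflection, and
$\langle\delta,\delta\rangle=2\epsilon$ with $\epsilon=(-1)^{d/2}$. An abstract
pair $(\Lambda,\Delta)$ of this kind is a \emph{vanishing lattice} if $\Delta$
spans $\Lambda$, is one orbit of the group $\Gamma$ generated by the
$s_\delta$, and contains two elements with intersection number $1$. A
\emph{morphism} of pairs is a homomorphism which preserves the forms and sends
vanishing cycles to vanishing cycles.

We write $\ov\Lambda$ for $\Lambda$ modulo its radical and $\ov\Gamma$ for the
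induced group. We call $\Gamma$ \emph{arithmetic} if $\ov\Gamma$ has finite
index in the isometry group of $\ov\Lambda$. For even $d$, we call $\Lambda$
\emph{hyperbolic} if $-\epsilon\langle\ ,\ \rangle$ has exactly one positive
square.

Let $j:\Lambda\to\Lambda^*$ be given by the form. For odd $d$, let
$\operatorname{Sp}_2^\#(\Lambda)$ be the group of isometries acting trivially
on $\Lambda^*/2j\Lambda$. For even $d$, let $\operatorname{O}^\#(\Lambda)$ be
the group of isometries which act trivially on $\Lambda^*/j\Lambda$ and have
real spinor norm $1$, normalized so that the $s_\delta$ have norm $1$. Both
groups are arithmetic.

\begin{theorem}\label{thm:Quoted}
\begin{enumerate}
\item[(a)] (\cite{Jan}) The group of a skew-symmetric vanishing lattice
contains $\operatorname{Sp}_2^\#(\Lambda)$.
\item[(b)] (\cite{Eb}, chapter 5) Let $(\Lambda,\Delta)$ be a symmetric
vanishing lattice receiving a morphism from that of the exceptional singularity
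$Q_{10}$: $x^2z+y^3+z^4$. Then $\Gamma=\operatorname{O}^\#(\Lambda)$ and
\begin{equation}\label{eqn:Roots}
 \Delta=\{v\in\Lambda:\langle v,v\rangle=2\epsilon,\ \langle v,\Lambda\rangle=\ZZ\}.
\end{equation}
\item[(c)] (\cite{Loo}, chapter 7; \cite{Eb}, chapter 5) The Milnor lattice of
an ICIS other than a node is a vanishing lattice. In even dimension its group
is arithmetic unless the lattice is hyperbolic.
\item[(d)] (\cite{Del}, 4.4.2) Let $W$ be a nondegenerate complex quadratic
space and $H\subset\operatorname{O}(W)$ an algebraic subgroup. Suppose that an
$H$-orbit of non-isotropic vectors spans $W$, and that its reflections generate
a Zariski dense subgroup of $H$. Then $H$ is finite or equal to
$\operatorname{O}(W)$.
\end{enumerate}
\end{theorem}

Ebeling states (b) for \emph{complete} vanishing lattices. These are the ones
containing a certain vanishing lattice on the sum of $A_2$ and two hyperbolic
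planes, and those of the exceptional unimodal singularities are complete. The
minimal lattice has discriminant $3$, so every morphism embeds it primitively.

\subsection{Earlier results and main theorem}

\begin{theorem}[\cite{Z16}]\label{thm:Zach}
For an ICMC2 singularity of type $2$ and dimension $2$ or $3$, the Milnor fiber
is simply connected. Its reduced homology is the sum of the horizontal cycles,
which lie in the middle degree, and one vertical summand $\ZZ$ in degree $2$.
\end{theorem}

For threefolds with isolated singularities in $Y_0$ the Betti numbers had been
found by A. Fr\"uhbis-Kr\"uger and Zach \cite{FKZ}. Zach later gave a bouquet
decomposition for all EIDS \cite{Z18}. In \cite{Z21} he proved that for every
smoothable EIDS the group $H^{\le d}(G)$ embeds into $H^\bullet(X_\varepsilon)$
with quotient concentrated in degree $d$. Discriminants of some space curves
are described in \cite{MvS}, and vanishing cycles of square matrices are
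studied in \cite{Gor}. We know of no published determinantal version of the
theorems of Janssen and Ebeling.

\begin{theorem}[Main theorem]\label{thm:Main}
Let $(X_0,0)$ be an EIDS of any type $(m,n,t)$ and dimension $d\ge1$.
\begin{enumerate}
\item The map $L:Y\to G$ is $d$-connected, and
$H_\bullet(Y)\cong\Lambda\oplus H_{\le d}(G)$ is free. The $\Lambda_i$ are
mutually orthogonal, and
\[
 \Lambda=\Lambda_1+\dots+\Lambda_\nu,\qquad
 \Gamma=\Gamma_1\times\dots\times\Gamma_\nu .
\]
If $V_i$ is a node of $Y_0$, then $\Delta_i=\{\pm\delta\}$. Otherwise
$(\Lambda_i,\Delta_i)$ is a vanishing lattice. If $d\le 2g-2$, then $\nu=1$.
\item If $d$ is odd, every $\Gamma_i$ contains
$\operatorname{Sp}_2^\#(\Lambda_i)$.
\item If $d$ is even and $d\le 2g-4$, then $\Gamma=\operatorname{O}^\#(\Lambda)$
and $\Delta$ is given by (\ref{eqn:Roots}).
\item If $d=2$, or if $d$ is even and $V_i$ is a point, then $\Gamma_i$ is
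arithmetic unless $\Lambda_i$ is hyperbolic.
\item For every even $d$, the group $\ov\Gamma_i$ is finite or Zariski dense in
$\operatorname{O}(\ov\Lambda_i\otimes\CC)$.
\end{enumerate}
\end{theorem}

The first sentence of part 1 contains theorem \ref{thm:Zach}, and in the
smoothable case it is close to \cite{Z21}. Part 1 serves as preparation for
parts 2, 3 and 4, which are the point of this paper. For the singularities
considered in \cite{Z16} they read as follows.

\begin{corollary}
Consider an ICMC2 singularity of any type $t$. For a threefold all $\Gamma_i$
are arithmetic. For a surface all $\Gamma_i$ with non-hyperbolic lattice are
arithmetic, and $\Gamma=\operatorname{O}^\#(\Lambda)$ as soon as $t\ge4$.
\end{corollary}

\subsection{An example and the plan of the proof}

The exception in part 4 is needed even for type $2$. Consider the surface in
$\CC^4$ given by
\[
 A=\begin{pmatrix} y&v\\ z&w\\ yz-v& y^4+z^4\end{pmatrix}.
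\]
In the chart $K=\CC\cdot(s,1)^T$ the first two rows eliminate $v$ and $w$,
and the third becomes $ys(s+z)+y^4+z^4$. The point $s=\infty$ is regular. So
$Y_0$ has one singular point, of type $T_{4,4,4}$. By lemma \ref{lem:Adjacency}
below, $\ov\Gamma$ is the monodromy group of this hyperbolic singularity modulo
the radical, which has infinite index \cite{Eb}.

In general the singularities of $Y_0$ are not isolated and there is no ICIS to
compare with. We proceed in three steps.

\medskip\noindent
\textit{Step I: The discriminant.} The critical space of the family $Y_P$ is
normal. This identifies the components of $D$ with the $V_i$. A tower of
pencils, as in Hamm's proof for ICIS \cite{Hamm}, shows that the vanishing
cycles span $\Lambda$.

\medskip\noindent
\textit{Step II: Linear models.} All germs with a general linear part have the
same pair $(\Lambda,\Delta)$, and every germ deforms to one of them. It is
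therefore enough to find a $Q_{10}$ point on a single affine linear section of
the generic determinantal variety. Using an exceptional singularity in this way
is the method of Ebeling and A. Beauville \cite{Bea} for projective complete
intersections.

\medskip\noindent
\textit{Step III: Small surfaces.} The remaining surfaces deform to
singularities which are resolved by one smooth curve and have a semidefinite
lattice. Its radical supplies unipotent elements of $\Gamma$. There are enough
of them to apply an arithmeticity theorem for horospherical subgroups.

\section{Topology of the discriminant}

\subsection{The critical space}

Let $(x,K)\in Y(A')$ and $\varphi=A'(x)$. Choose a complement $K'$ of $K$ and
use $\kappa\in\Hom(K,K')$ as a chart of $G$. The equations of $Y(A')$ become
$A'|_K+A'\kappa=0$. Linear forms on $\Hom(K,\CC^m)$ are given by
$\xi\in\Hom(\CC^m,K)$ through the trace. So $(x,K)$ is singular if and only if
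there is $\xi\ne0$ with
\begin{equation}\label{eqn:Critical}
 \xi\varphi=0,\qquad \tr(\xi\, dA'(x))=0 .
\end{equation}
Put
\[
 \cC=\{(K,\varphi,\xi):\varphi|_K=0,\ \xi\in\Hom(\CC^m,K),\ \xi\varphi=0\}.
\]
Let $\cC^{\alpha,\beta}$ be the part where $\rank\varphi=r-\alpha$ and
$\rank\xi=k-\beta$.

\begin{lemma}\label{lem:C}
The variety $\cC$ is irreducible and normal of dimension $mn$. The stratum
$\cC^{\alpha,\beta}$ is irreducible of codimension
$(m-n)(\alpha+\beta)+\alpha^2+\alpha\beta+\beta^2$.
\end{lemma}

\begin{proof}
Over $G$ it is locally trivial, with fiber the variety of complexes
$\CC^r\to\CC^m\to\CC^k$. Choosing first $\varphi$ and then $\xi$ on its cokernel
shows that the strata are irreducible and gives their dimensions. The fiber is
cut out by $kr$ equations, its largest stratum has codimension $kr$, and all
others are smaller. So it is an irreducible complete intersection. The
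equations are submersive where $\alpha=0$ or $\beta=0$, hence outside
codimension $3$. Serre's criterion applies.
\end{proof}

Let $\Sigma$ be the space of all $(P,x,K,[\xi])$ with $P\in\cP$, $x$ interior to
$B$, $(x,K)\in Y_P$ and (\ref{eqn:Critical}) satisfied for $A'=A+P$. The
$1$-jet of $P$ at $x$ is arbitrary. So $\Sigma$ is an affine bundle over the
product of the open ball with the projectivization of $\cC$ in $\xi$. It is
normal of dimension $\dim\cP-1$. Over $\Omega$ it is proper, with image $D$.

\begin{lemma}\label{lem:Discriminant}
The set $D$ is a hypersurface or empty. For a general $P$ in any component,
$Y_P$ has exactly one singular point, a node. The irreducible components of the
germ $(D,0)$ are the $\nu$ sets
$D_i=\{P: Y_P\text{ has a singular point in }T_i\}$. If $d\le2g-2$, then $\nu=1$.
\end{lemma}

\begin{proof}
Where $\rank\varphi=r$, the space $Y_P$ is locally the zero set of the Schur
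complement of an invertible $r\times r$ block of $A+P$. We can change the
$2$-jet of these equations at will. Hence nodes with $\rank\varphi=r$ are dense
in $\Sigma$. At such a node $(K,[\xi])$ is determined by $(P,x)$, and
$\Sigma\to\cP$ is locally finite. Cubic polynomials interpolate $1$-jets at two
points. So the $P$ with singular points over two different $x$ form a set of
codimension $\ge2$. This proves the first two assertions and shows that
$\Sigma$ maps generically injectively to $D$.

The fiber of $\Sigma$ over $0$ is
\[
 Z=\{(K,[\xi]):\tr(\xi\,dA(0))=0\}\subset\PP(E^*).
\]
It maps onto $\bigcup V_i$ with projective spaces as fibers, so it has $\nu$
connected components. The Stein factorization of $\Sigma|_S\to S$ is normal,
hence locally irreducible, and it has $\nu$ points over $0$. This gives the
components of $(D,0)$.

Finally, $\PP(E^*)$ has dimension $g+km-1$ and maps birationally onto its image
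in $\PP(M^*)$. The set $Z$ is the preimage of a linear subspace of codimension
at most $N=d+km-g$. For $d\le 2g-2$ this is less than $g+km-1$. Then $Z$ is
nonempty, and connected by \cite{FL}, theorem 2.1.
\end{proof}

\subsection{Lefschetz discs}

Let $\DD_\rho\subset\CC$ be the closed disc of radius $\rho$. We call
$P+\DD_\rho e\subset\Omega$ a \emph{Lefschetz disc} if it meets $D$ only in its
interior, transversally, and at fibers with a single node.

\begin{lemma}\label{lem:Disc}
Let $e\in\cP$ be such that $\DD_\rho e\subset\Omega$ meets $D$ at most in $0$.
Let $U\subset\cP$ be a convex open neighborhood of $0$ such that $U+\DD_\rho e$
lies in $\Omega$ and $U+\partial\DD_\rho e$ misses $D$. Then $P+\DD_\rho e$ is a
Lefschetz disc for general $P\in U$. The monodromy group of any such disc is
$\Gamma$, and its vanishing cycles along all paths form $\Delta$. In particular
$\Gamma$ and $\Delta$ do not depend on $\cP$.
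\end{lemma}

\begin{proof}
This is Zariski's argument, compare \cite{Loo}, chapter 7. The preimage $D'$ of
$D$ in $U\times\DD_\rho$ is finite over $U$. By lemma \ref{lem:Discriminant} and
Sard's theorem, the discs are Lefschetz outside a proper analytic subset of
$U$. There the punctured discs form a fiber bundle over a connected base. It
has the section $u=\rho$, which extends over the contractible set $U$. So the
fundamental group of one punctured disc surjects onto that of
$(U\times\DD_\rho)\setminus D'$, and the disc meets every component of $D'$.
Hence one disc yields the group and the vanishing cycles of the whole family.
This description does not change when $U$ and $\rho$ shrink, so they are those
of the germ.
\end{proof}

By Sard's theorem a general constant matrix $e\in M$ satisfies the hypothesis
for small $\rho$.

\begin{lemma}\label{lem:Adjacency}
Let $P\in S$.
\begin{enumerate}
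\item[(a)] If $P(0)=0$, then $A+P$ is admissible, and there is a morphism from
its pair to $(\Lambda,\Delta)$.
\item[(b)] If $y\in T_i$ is an isolated singular point of $Y_P$, there is a
morphism from the Milnor lattice of the ICIS $(Y_P,y)$ to
$(\Lambda_i,\Delta_i)$. For $P=0$ and $V_i=\{y\}$ it is surjective on vanishing
cycles.
\end{enumerate}
\end{lemma}

\begin{proof}
The singular locus of $Y_P$ is a compact analytic set, so its image in $B$ is
finite. This gives admissibility. In both cases apply lemma \ref{lem:Disc} to
the smaller germ, with a general $e\in M$. A general nearby disc is Lefschetz
for that germ and for $D$. Its paths can be moved off the additional points of
$D$ without changing the local vanishing cycles. So the inclusion of fibers is a
morphism. In the last case the same disc yields all of $\Delta_i$, and the
critical points outside $T_i$ do not affect $Y\cap T_i$.
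\end{proof}

\subsection{The horizontal cycles}

\begin{proposition}\label{prop:Tower}
The map $L:Y\to G$ is $d$-connected, $\Delta$ spans $\Lambda$, and $Y$ has the
homotopy type of a complex of dimension $\le d$.
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_p$ be a general basis of $M$ and
$A_j(x,u)=A(x)+\sum_{i\le j}u_ie_i$. Then $Y(A_j)$ is regular for $x\in B$ and
$(x,u)\ne0$. This holds on $u_j\neq0$ by Sard's theorem and on $u_j=0$ by
induction. Put
\[
 Q_j=Y(A_j)\cap(B\times\DD_{\rho_1}\times\dots\times\DD_{\rho_j}\times G).
\]
Suppose $Q_{j-1}$ is transverse to all faces of its box. Choose $\rho_j$ so
small that the same holds for every fiber of $u_j:Q_j\to\DD_{\rho_j}$, and that
$0$ is the only possible critical value. Then $Q_j$ is transverse to all faces
too. It is a fiber bundle over the punctured disc, so $Q_{j-1}\subset Q_j$ is a
homotopy equivalence. As $Q_0=Y_0$ retracts onto $\{0\}\times G$, the map
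$L:Q_p\to G$ is a homotopy equivalence. Moreover $Q_p$ is regular everywhere,
because $A_p$ is a submersion.

Now replace $A$ by $A+P$ and $e_i$ by $e_i'$, with $(P,e')$ general and close to
$(0,e)$. The resulting spaces $Q_j'$ are regular, the conditions at the faces
persist, $Q'_0=Y$, and $Q'_p$ is isotopic to $Q_p$. A critical point of $u_j$ on
$Q_j'$ gives a point $(x,u,K,\varphi,[\xi])$ of a space of dimension $N+j+p-1$,
by lemma \ref{lem:C}. It is subject to
\[
 A'_j(x,u)=\varphi,\qquad \tr(\xi\,d(A+P)(x))=0,\qquad \tr(\xi e_i')=0\quad(i<j),
\]
where $A_j'$ is the perturbed map. These are $p+N+j-1$ independent affine
conditions on $(P,e')$. So the critical points are isolated, and $Q'_j$ arises
from $Q'_{j-1}$ by attaching cells of dimension $d+j$. For $j=1$ and small
$\rho_1$ we have a Lefschetz disc in $S$, and the cells are attached along
vanishing spheres. The first two assertions follow.

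For the last one consider $|x-a|^2$ on $Y_P$. At a critical point the covector
$\ov{x-a}$ equals $\tr(\xi\,d(A+P)(x))$ for some $\xi$ with
$(K,(A+P)(x),\xi)\in\cC$. For general $P$, lemma \ref{lem:C} shows that the
triples $(x,K,\xi)$ of this kind with $\rank(A+P)(x)<r$ form a set of dimension
less than $N$. So for general $a$ near $0$ all critical points lie where $Y_P$
is a complex submanifold of $\CC^N$. There they are nondegenerate of index
$\le d$ by the theorem of Andreotti and Frankel (\cite{Mil}, \S7). Replacing
$B$ by the ball of the same radius around $a$ does not change $Y$.
\end{proof}

\subsection{Linear models}

Write the matrices near $\varphi_0=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$
as $\left(\begin{smallmatrix}1-a&b\\c&w\end{smallmatrix}\right)$, with $a$ of
size $r\times r$. Those of rank $r$ form a manifold with coordinates $(a,b,c)$,
on which
\[
 w=c(1-a)^{-1}b .
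\]
Let $\theta=w_{11}+\dots+w_{kk}$. We say that a function germ in $d+1$ variables
\emph{occurs} if it is equivalent to the restriction of $\theta$ to a submanifold
cut out transversally by linear forms in the entries of $a,b,c,w$.

\begin{lemma}\label{lem:Occurs}
The singularity $Q_{10}$ occurs for every even $d$ with $2\le d\le 2g-4$. If
$r\ge1$ and $k\ge2$, then $A_2$ occurs for $1\le d\le 2g-2$.
\end{lemma}

\begin{proof}
Suppose $f$ occurs for square matrices with parameters $(r_0,k_0)$, and let
$r\ge r_0$, $k\ge k_0$. Set the new entries of $a$ and the rows of $c$ after the
$k$-th equal to zero. The other new entries of $b$ and $c$ form a space of
dimension $2(g-r_0k_0)$ with the nondegenerate form $\sum c_{ji}b_{ij}$.
Restrict them to a nondegenerate subspace and keep the old equations. These
equations and $\theta$ are even in the new entries. By the splitting lemma we
obtain $f$ plus a sum of squares, whose number is arbitrary between $0$ and
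$2(g-r_0k_0)$. So four cases suffice.

We give $x,y,z$ the weights $\frac38,\frac13,\frac14$, and dots denote terms of
weight $>1$. These do not affect the type $Q_{10}$ or its vanishing lattice.

\medskip\noindent
\textit{Case I: $(r,k)=(3,1)$, $d=2$.} Restrict to the linear subspace
\[
 c_0=(z,y,0),\qquad
 a_0=\begin{pmatrix}0&x&x+z\\ y&0&0\\ 0&-z&0\end{pmatrix},\qquad
 b_0=(y,-z,x)^T .
\]
Then $c_0b_0=0$, $a_0b_0=(x^2,y^2,z^2)^T$ and $c_0a_0=(y^2,xz,xz+z^2)$. Hence
$\theta=c_0(1-a_0)^{-1}b_0=x^2z+y^3+z^4+\cdots$.

\medskip\noindent
\textit{Case II: $(r,k)=(1,3)$, $d=2$.} Put $a=0$, use $b=b_0^T$ as coordinates,
and impose $c^T=c_0+c^Ta_0$. These equations are linear in $b$, $c$ and
$w_{ij}=c_ib_j$. They give the same function as in case I.

\medskip\noindent
\textit{Case III: $(r,k)=(2,2)$, $d=2,4$.} Take two more variables $p,q$ of
weight $\frac12$ and put
\[
 a=\begin{pmatrix}x+y&0\\ z-x&0\end{pmatrix},\quad
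 b=\begin{pmatrix}z&2y+q\\ 2y+2p+q&-x-\frac13w_{21}\end{pmatrix},\quad
 c=\begin{pmatrix}x&-y\\ y+p&z\end{pmatrix}.
\]
Here $w=cb+cab/(1-x-y)$, and
\begin{align*}
 \tr(cb)&=pq-\tfrac13zw_{21},\\
 zw_{21}&=z^2(3y+3p+q)+z^4+\cdots,\\
 \tr(cab)/(1-x-y)&=x^2z+yz^2+qz^2+2y^3+\cdots .
\end{align*}
Therefore
$\theta=(p+\frac23z^2)(q-z^2)+x^2z+2y^3+\frac13z^4+\cdots$. On $p=q=0$ this
becomes $x^2z+2y^3-\frac13z^4+\cdots$.

\medskip\noindent
\textit{Case IV: $A_2$ for $(r,k)=(1,2)$, $d=1,2$.} Impose $a=0$ and
$b_1+c_2=w_{12}=c_1b_2$. With $v=c_1-b_2$ we get $\theta=v(b_1+b_2^2)+b_2^3$.
For $d=1$ impose also $b_1=v$.
\end{proof}

\begin{lemma}\label{lem:Constant}
The admissible linear maps form a dense Zariski open set
$\mathcal L\subset\Hom(\CC^N,M)$. All germs with linear part in $\mathcal L$ are
admissible and have isomorphic pairs $(\Lambda,\Delta)$.
\end{lemma}

\begin{proof}
The first claim is Bertini's theorem on $\PP^{N-1}\times G$. Fix
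$\ell\in\mathcal L$, a ball $B$, and $e\in M$ with $Y(\ell+e)$ regular. By
homogeneity $Y(\ell+ue)$ is regular for all $u\ne0$. Choose $\rho$ with
$\DD_\rho e\subset\Omega$.

Let $A'$ be holomorphic and uniformly close to $\ell$ on $2B$, with $A'(0)=0$.
By the Schwarz lemma all maps $A'_\lambda(x)=\lambda^{-1}A'(\lambda x)$,
$0<\lambda\le1$, are as close to $\ell$ as $A'$ is. So $Y(A'_\lambda+ue)$ is
regular over $x$ for all $(x,u)$ in the compact set $\partial(B\times\DD_\rho)$,
and it is transverse to $\partial B\times G$. Scaling back, $B$ is a Milnor ball
for $A'$, and $Y(A'+ue)$ is regular over $B$ for $0<|u|\le\rho$. Take $\cP$ to
contain $A'-\ell$. By lemma \ref{lem:Disc}, one and the same Lefschetz disc
computes the pairs of $A'$ and of $\ell$.

Thus the pair is locally constant on the connected set $\mathcal L$. Any germ
with linear part $\ell$ becomes close to $\ell$ after rescaling.
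\end{proof}

\begin{proposition}\label{prop:Plant}
If an isolated singularity $f$ occurs for $(m,n,t)$ and $d$, then for every
admissible $A$ with these parameters there is a morphism from the Milnor lattice
of $f$ to $(\Lambda,\Delta)$.
\end{proposition}

\begin{proof}
A small perturbation of $A$ has its linear part in $\mathcal L$. By lemmas
\ref{lem:Adjacency} and \ref{lem:Constant} it is enough to treat one
$\ell\in\mathcal L$.

The linear forms which define the submanifold, together with $\theta$, cut out
an affine subspace of $M$ of dimension $N$. Parametrize it by
$\varphi_0+\ell_0$. Choose a direction $e\in M$ on which $\theta$ is $1$ and the
other forms vanish. In a small neighborhood $T$ of $(0,\ker\varphi_0)$, the family
$Y(\varphi_0+\ell_0+ue)$, $|u|\le\rho$, is the Milnor fibration of $f$.

Replace $\ell_0$ by a nearby $\ell\in\mathcal L$. The map $x\mapsto\lambda x$
identifies the new family with $Y(\ell+\lambda(\varphi_0+ue))$. For small
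$\lambda$ this is a disc in the parameter ball $S$ of $\ell$, and the image of
$T$ lies in $B\times G$. A general nearby disc restricts there to a
Morsification of $f$. Its vanishing cycles lie in $\Delta$, as in lemma
\ref{lem:Adjacency}.
\end{proof}

\section{Application to the monodromy group}

\subsection{Two vanishing cycles which meet once}

\begin{proposition}\label{prop:Pair}
Unless $V_i$ is a node of $Y_0$, there are $\delta,\delta'\in\Delta_i$ with
$\langle\delta,\delta'\rangle=1$.
\end{proposition}

\begin{proof}
Suppose first that $m=n$, $r\ge1$ and $d\le2k-2$. Then $k\ge2$ and $d\le 2g-2$.
So $\nu=1$, and proposition \ref{prop:Plant} applies to $A_2$. We now exclude
this case.

Let $R\subset\Sigma$ be the locus where $(x,K)$ is not a node. Locally it is the
zero set of one function, the Hessian determinant of $\tr(\xi(A+P))$ in the
variables $x,K,[\xi]$. So $R$ is a divisor, and by assumption it has a point
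with $P=0$ and $(x,K)\in V_i$. We claim that $\rank\varphi=r$ on a dense subset
of $R$. Given this, some $Y_P$ has a singular point in $T_i$ which is not a node
and at which $Y_P\to B$ is an embedding. The singular locus has finite image in
$B$, so this point is isolated. We conclude by lemma \ref{lem:Adjacency} and
theorem \ref{thm:Quoted}(c).

By lemma \ref{lem:C} the claim could fail only if $m=n$, $r\geq1$, and $R$
contained the irreducible divisor lying over $\cC^{1,0}$. It therefore suffices
to find one node on that divisor, assuming $d\ge2k-1$.

Fix $x$ and $(K,\varphi,\xi)\in\cC^{1,0}$, and write $\ker\varphi=K\oplus\CC v$.
The derivative $\ell$ of $A+P$ at $x$ is subject only to $\tr(\xi\ell)=0$. Choose
$\ell|_K$ so that the linearized equations
$(\dot x,\kappa)\mapsto\ell(\dot x)|_K+\varphi\kappa$ have corank one. This is
possible since $N\ge km-1-k(r-1)$. Their kernel $W$ has dimension $d+1$ and
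contains $W_0=\Hom(K,\CC v)$, and $W/W_0$ embeds in $\CC^N$. The quadratic term
of the singularity on $W$ is
\[
 \tr(\xi\,\ell(\dot x)\,\kappa)+q(\dot x),
\]
where $q$ is arbitrary. We have $\dim W/W_0=d+1-k\ge k$, and $\ell(\cdot)v$ is
still free. Choose it so that $\dot x\mapsto\xi\ell(\dot x)v$ maps $W/W_0$ onto
$K$. Then the isotropic space $W_0$ pairs injectively with $W/W_0$, and the form
is nondegenerate for general $q$.
\end{proof}

\subsection{A criterion for arithmeticity}

We use the following case of a theorem of Y. Benoist and S. Miquel \cite{BM},
which extends work of Raghunathan, Venkataramana and Oh. In a simple real
algebraic group of real rank $\ge2$, a discrete Zariski dense subgroup is a
lattice if it contains a lattice of the unipotent radical of a proper parabolic
subgroup. For the use of such results on monodromy groups see \cite{SV}.

\begin{lemma}\label{lem:Criterion}
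Let $(\Lambda,\Delta)$ be a symmetric vanishing lattice. Suppose that
\begin{equation}\label{eqn:Plane}
 \begin{gathered}
 \text{there are }\delta,\ \delta+e_1,\ \delta+e_2\in\Delta\text{ such that}\\
 e_1,e_2\text{ span a totally isotropic plane in }\ov\Lambda\otimes\QQ .
 \end{gathered}
\end{equation}
Then $\Gamma$ is arithmetic.
\end{lemma}

\begin{proof}
We work in $W=\ov\Lambda\otimes\QQ$ and identify
$\mathfrak{so}(W)=\bigwedge^2W$. Note that $e_i\perp\delta$. The product
$s_\delta s_{\delta+e_i}$ is the unipotent element $\exp(\pm e_i\wedge\delta)$.
So $\ov\Gamma$ is Zariski dense by theorem \ref{thm:Quoted}(d), and $\Delta$ is
Zariski dense in the quadric $\langle v,v\rangle=2\epsilon$.

Choose $v_1,v_2\in\Delta$ with $\det\langle v_i,e_j\rangle\ne0$. The span $W_5$
of $\delta,e_1,e_2,v_1,v_2$ is nondegenerate of dimension $5$ and Witt index
$2$. Let $H_5$ be generated by the reflections in $\delta$, $\delta+e_i$ and
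$v_i$. Under its Zariski closure, $\delta$ is conjugate to all vectors
$\delta+\lambda_1e_1+\lambda_2e_2$. One of these has product $1$ with $v_i$, so
$v_i$ is conjugate to $\delta$ as well. By theorem \ref{thm:Quoted}(d), $H_5$ is
Zariski dense in $\operatorname{O}(W_5)$. The two elements
$\exp(e_i\wedge\delta)$ generate a lattice in the Heisenberg group which is the
unipotent radical of the stabilizer of our plane. By \cite{BM}, $H_5$ has finite
index in $\operatorname{O}(\ov\Lambda\cap W_5)$.

Suppose a nondegenerate $W_j\ne W$ containing $W_5$ has been found, together with
a group $H_j$ of finite index in $\operatorname{O}(\ov\Lambda\cap W_j)$
generated by reflections in elements of $\Delta\cap W_j$. By density there is
$v\in\Delta\setminus W_j$ with $\langle v,\delta\rangle\ne0$ such that
$W_{j+1}=W_j+\QQ v$ is nondegenerate. Let $H_{j+1}$ be generated by $H_j$ and
$s_v$. Choose $e\ne0$ in our plane with $e\perp v$.

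The group $H_j$ contains $\exp(e\wedge a)$ for all $a$ in a lattice of
$W_j\cap e^\perp$. Conjugation by $s_v$ replaces $a$ by $s_va$, and
$s_v\delta\notin W_j$. So $H_{j+1}$ contains a lattice in the unipotent radical
of the stabilizer of $\QQ e$ in $\operatorname{SO}(W_{j+1})$. It is Zariski
dense, because $\mathfrak{so}(W_j)$ is a maximal subalgebra of
$\mathfrak{so}(W_{j+1})$. Thus \cite{BM} applies again, and we continue until
$W_j=W$.
\end{proof}

Condition (\ref{eqn:Plane}) is preserved by morphisms, since a vector outside
the radical cannot map into the radical.

\subsection{The surface case}

Let $A$ define an EIDS with $d=2$. Then $X_0$ is Cohen-Macaulay with an isolated
singularity, hence normal, and $Y$ is its Milnor fiber. The same holds for
$A+P$ when $P$ is small and $P(0)=0$. In this section we assume that
\begin{itemize}
\item $n=3$ and $g=2$, or
\item $n=2$, $g=1$ and $Y_0$ is singular along all of $\{0\}\times\PP^1$.
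\end{itemize}
In both cases $\nu=1$ and $V_1$ is not a node, since $\dim Z\ge1$. The pair
$(\Lambda,\Delta)$ is then a vanishing lattice by part 1 of the main theorem,
whose proof does not use this section.

We attach to $A$ an \emph{initial form} $\tau$. For $n=3$ it is the linear part
of $A$, and it varies in $\cT=\Hom(\CC^N,M)$. Here $N=\rank E$.

For $n=2$ we have $N=m+1$. The linear part is a pencil
$\OO^N\to E=\OO(1)^m$ on $\PP^1$ which is nowhere surjective. By Kronecker's
normal form it factors through a subbundle
\[
 E'\cong\OO^{a-1}\oplus\OO(1)^{m-a},\qquad E/E'\cong\OO(a),\qquad a\ge1,
\]
and its components in the trivial summands are linearly independent linear
forms. Now $\tau$ consists of the map $\OO^N\to E'$ and the quadratic part of
$A$ modulo $E'$, which is a section of $\OO(2,a)$ on $\PP^m\times\PP^1$. Let
$\cT$ be the space of all such pairs satisfying the independence condition.

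In both cases the zero scheme $C_\tau\subset\PP^{N-1}\times G$ has expected
dimension one, and it is smooth for general $\tau$ by Bertini's theorem. Every
small change of $\tau$ comes from a small $P$ with $P(0)=0$. For $n=2$ this
uses $H^1(E')=0$.

\begin{lemma}\label{lem:Cusp}
Suppose $C_\tau$ is not a curve with at most nodes. Then there are $\tau'$
arbitrarily close to $\tau$ such that $C_{\tau'}$ is a curve with only nodes and
ordinary cusps, and with at least one cusp.
\end{lemma}

\begin{proof}
Assume first $k=1$. Then $C_\tau$ is locally given by $m$ equations $f_i$ in
$m+1$ variables. Consider the triples $(\tau,p,[\eta])$ with $f(p)=0$ and
$h=\sum\eta_if_i$ critical at $p$. These are $2m+1$ equations on a space of
dimension $\dim\cT+2m$. One more equation defines the locus $R$ where $p$ is not
a node. So every component of $R$ has dimension $\ge\dim\cT-2$.

Call a triple \emph{bad} if $p$ is neither a node nor a cusp. We show that the
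bad triples have dimension $\le\dim\cT-3$. This suffices: $R\to\cT$ has discrete
fibers at cusps, so the image of a general point of $R$ is not the image of a
bad triple.

Fix $p$ and $\eta$, and take affine coordinates $y$ on $\PP^{N-1}$ and $s$ on
$G$ centered at $p$. In each case below the $2m+1$ conditions on $\tau$ are
linearly independent, and we count codimensions inside their solution space.

\medskip\noindent
\textit{Case I: $n=3$.} We may take $h=f_m$. It is an arbitrary bilinear form in
$y\in\CC^{m-1}$ and $s\in\CC^2$. Let $(J_y|J_s)$ be the Jacobian of
$f_1,\dots,f_{m-1}$ at $p$. Outside codimension $3$ these equations define a
smooth surface $F$. The locus where $J_y$ or $J_s$ is not injective has at most
two components of codimension one, namely $\det J_y=0$ and, for $m=3$,
$\det J_s=0$. At a general point of either, $h$ can restrict to a product of
independent linear forms on $T_pF$, so the general member is a node.

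Where both blocks are injective, the quadratic part of $h|_F$ is arbitrary. The
non-nodes then form an irreducible hypersurface. It contains the example
\[
 f_1=y_1-s_1,\quad f_2=y_2-s_2-y_1s_1,\quad f_i=y_i\ (2<i<m),\quad
 h=y_2s_2+y_2s_1-y_1s_2,
\]
for which $h|_F=s_2^2+s_1^2s_2+s_1^3$ is a cusp. So the bad locus has
codimension $\ge2$, as required.

\medskip\noindent
\textit{Case II: $n=2$ and $\eta_m\ne0$.} For $i<m$ we have
\[
 f_i=l_i(y)+\varepsilon_is\,(c_i+l_i'(y)),
\]
where $l_i,l_i'$ are linear forms on $\CC^m$ and $\varepsilon_i\in\{0,1\}$ is the
degree of the summand of $E'$. The function $h$ is an arbitrary polynomial of
degree $\le2$ in $y$ and $\le a$ in $s$ with vanishing $1$-jet. Outside
codimension $2$ the $l_i$ are independent. Then $s$ and a further linear form
$z(y)$ are coordinates on $F=\{f_1=\dots=f_{m-1}=0\}$.

If $a\ge2$, put $\sigma=s$. If $a=1$ and some $c_i\ne0$, put $\sigma=l_i(y)$,
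which on $F$ is a unit times $s$. We may add to $h$ any combination of
$\sigma^2,\sigma z,z^2,sz^2$. In each such four-parameter family the non-nodes
form an irreducible hypersurface. At its general point $sz\neq0$ on the kernel
of the Hessian, so the coefficient of $sz^2$ makes $p$ a cusp. If $a=1$ and all
$c_i$ vanish, we are on a proper linear subspace which contains the node $h=sz$.
Again the bad locus has codimension $\ge2$.

\medskip\noindent
\textit{Case III: $n=2$ and $\eta_m=0$.} Now $\eta$ varies in a hyperplane, so
codimension one is enough. Some $\eta_i\varepsilon_i$ is nonzero by the
independence condition. Hence $h=s\,l(y)$ with $l$ arbitrary. For a general
choice of the other $m-1$ equations, $s$ and $l$ are coordinates on their zero
set, and $p$ is a node.

\medskip
It remains to treat $n=3$, $k=2$, where $N=2m$. If $\tau$ is injective, then
$C_\tau$ is the intersection of $\PP(\operatorname{im}\tau)$ with the Segre
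variety $\PP^{m-1}\times\PP^2$. It is cut out by $m$ bilinear forms, so the
result for $k=1$ applies.

If $\tau$ is not injective, perturb it to a general map of rank $2m-1$. The set
$Z=\{(K,[\xi]):\tr(\xi\tau)=0\}$ is then a smooth surface in
$\PP((\operatorname{im}\tau)^\perp)=\PP^m$. Some hyperplane section of it has a
singular point which is not a node. For $m\ge4$, a pencil of hyperplanes
containing a tangent plane has such a member. For $m=3$, take the tangent plane
at a parabolic point of the cubic surface $Z$. This hyperplane is
$\PP((\operatorname{im}\tau')^\perp)$ for injective $\tau'$ arbitrarily close to
$\tau$. The hypersurface $\tr(\xi\tau'(x))=0$ in $\PP^{N-1}\times\PP(E^*)$ has
only nodes if and only if this section has only nodes, as one sees by viewing
$x$ as a Lagrange multiplier. Viewing $\xi$ as the multiplier gives the same
equivalence for $C_{\tau'}$. So $C_{\tau'}$ is not nodal, and we are in the
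injective case.
\end{proof}

Blow up $\{0\}\times G$ in $B\times G$ and divide the equations of $Y_0$ by the
equation of the exceptional divisor. For $n=2$, divide the component in $E/E'$
by its square instead. This defines a space $\tilde X\to X_0$. It is isomorphic
to $X_0$ over $X_0\setminus\{0\}$, and it meets the exceptional divisor in
$C_\tau$. Put
\[
 \gamma=h^0(G,\OO(m-n)).
\]
Let $\mu_0$ and $\mu_+$ be the numbers of zero and positive squares of the
intersection form on $H_2(Y)$.

\begin{lemma}\label{lem:Genus}
Suppose $C=C_\tau$ is a curve with only nodes and cusps, and $\tilde X$ is
smooth at the cusps. Then $C$ is connected of arithmetic genus $\gamma$, it has
no separating node, and $\mu_0+\mu_+\le2\gamma$.
\end{lemma}

\begin{proof}
The surface $\tilde X$ is a local complete intersection on which $C$ is a
Cartier divisor. It can be singular only at nodes of $C$, and there it has
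singularities of type $A_j$. Since $X_0$ is normal, $C$ is connected. The powers
by which we divided add up to $N$, so adjunction gives
\[
 \omega_{\tilde X}=L^*\OO(m-n)(-C),\qquad \omega_C=L^*\OO(m-n).
\]
The degree of $L^*\OO(1)$ on $C$ is $2$ for $n=2$ and $m$ for $n=3$. This gives
the genus. All sections of $\omega_C$ would vanish at a separating node, but
$\omega_C$ is globally generated.

The canonical module of $X_0$ is generated by the $\gamma$ sections of
$\OO(m-n)$. For the generic matrix see \cite{BV}, chapters 8 and 9, and the
statement specializes because $X_0$ has the expected codimension. By the formula
above, a generator times an element of the maximal ideal extends to $\tilde X$.
Laufer's formula \cite{Lau} gives
\[
 p_g=\dim H^0(X_0\setminus\{0\},\omega)/H^0(\tilde X,\omega)\le\gamma .
\]
Finally $\mu_0+\mu_+=2p_g$ for every smoothing of a normal surface singularity
(\cite{St}, theorem 2.24).
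\end{proof}

\begin{proposition}\label{prop:Surface}
If the form on $\Lambda$ has at least two positive squares, then
(\ref{eqn:Plane}) holds.
\end{proposition}

\begin{proof}
If $C_\tau$ is not a curve with at most nodes, we perturb $A$ as in lemma
\ref{lem:Cusp}. We also add general terms of the next order, which makes
$\tilde X$ smooth without changing the initial form. By lemma
\ref{lem:Adjacency} it is enough to prove (\ref{eqn:Plane}) in two situations:
\begin{enumerate}
\item[(i)] $C$ has at most nodes and $\Lambda$ has at least two positive squares;
\item[(ii)] $C$ has only nodes and cusps, there is a cusp, and $\tilde X$ is smooth.
\end{enumerate}

Perturb $A$ further to $A'$ with a smooth curve $C'$. Let $Y'\subset Y$ be its
Milnor fiber and $(\Lambda',\Delta')$ its vanishing lattice. The Stein manifold
$Y$ arises from $Y'$ by attaching handles of index $\le2$. So $H_2(Y')$ injects
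into $H_2(Y)$.

The link $\partial Y'$ is a circle bundle of nonzero degree over $C'$, and
$H^1(Y')=0$. Hence the radical $I$ of $H_2(Y';\QQ)$ is $H_2(\partial Y';\QQ)$
and has dimension $2\gamma$. It maps to zero in $H_2(C';\QQ)$, so it lies in
$\Lambda'_\QQ$. By lemma \ref{lem:Genus} the form on $H_2(Y')$ is negative
semidefinite.

Fix $\delta\in\Delta'$ and let $I_0$ be the span of all $e\in I$ with
$\delta+e\in\Delta'$. We claim that $I_0=I$. The group $\Gamma'$ is transitive
on $\Delta'$ and fixes $I$, so $I_0$ does not depend on $\delta$. The set
$\Delta'$ is finite modulo $I$ by definiteness, hence also finite modulo $I_0$.
So $\Gamma'$ acts on $\Lambda'_\QQ/I_0$ through a finite group, and $I/I_0$ has
an invariant complement. Applying the reflections shows that this complement
contains the image of every vanishing cycle. These span, which proves the claim.

Let $\mu_0^\Lambda$ and $\mu_+^\Lambda$ count the zero and positive squares on
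$\Lambda$. The image of $I$ in $\ov\Lambda_\QQ$ is totally isotropic of dimension
at least $2\gamma-\mu_0^\Lambda$. So (\ref{eqn:Plane}) follows once we show
\begin{equation}\label{eqn:Radical}
 \mu_0^\Lambda\le2\gamma-2 .
\end{equation}
In situation (i) this is immediate from
$\mu_0^\Lambda+\mu_+^\Lambda\le\mu_0+\mu_+\le2\gamma$.

In situation (ii), let $c\ge1$ be the number of cusps and $b$ the first Betti
number of the dual graph of $C$. Then
\[
 \mu_0=b_1(\partial Y)=b_1(C)=2\gamma-2c-b .
\]
As $\Lambda$ has corank one in $H_2(Y)$, we have $\mu_0^\Lambda\le\mu_0+1$. This
settles the case $b\ge1$.

If $b=0$, every node would be separating. So there are none, and $C$ is
irreducible. Thus $H^2(\tilde X;\QQ)$ is spanned by the class of the exceptional
divisor. The space $\tilde X'$ formed from $A'$ over the same ball $B$ is a small
deformation of the manifold $\tilde X$, so the same holds for it. Therefore
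$h=L^*c_1(\OO(1))$ vanishes rationally on $\tilde X'\setminus C'$, and hence on
$\ov{Y\setminus Y'}$. By excision and Lefschetz duality,
$h=\langle v,\cdot\rangle$ on $H_2(Y;\QQ)$ for some $v\in H_2(Y';\QQ)$.
Proposition \ref{prop:Tower} shows that $h$ is nonzero on $H_2(Y')$. So
$v\notin I$ and $\langle v,v\rangle<0$. Consequently $H_2(Y;\QQ)$ is the
orthogonal sum of $\Lambda_\QQ$ and $\QQ v$, and $\mu_0^\Lambda=\mu_0$. This
proves (\ref{eqn:Radical}).
\end{proof}

\subsection{Assembling the results}

\begin{proof}[Proof of theorem \ref{thm:Main}]
Proposition \ref{prop:Tower} gives the connectivity of $L$ and
$\Lambda=\sum\Lambda_i$. It also gives freeness and the splitting, since
$H_\bullet(G)$ is free. The cycles in $\Delta_i$ are supported in $Y\cap T_i$,
so the $\Lambda_i$ are mutually orthogonal. By lemma \ref{lem:Disc} the
$s_\delta$ generate $\Gamma$. Those from $\Delta_i$ fix $\Lambda_j$ pointwise for
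$j\ne i$, whence $\Gamma=\prod\Gamma_i$.

As $D_i$ is irreducible, the elements of $\Delta_i$ are conjugate up to sign
under $\Gamma$, and so under $\Gamma_i$. If $V_i$ is a node, lemma
\ref{lem:Adjacency} gives $\Delta_i=\{\pm\delta\}$. Otherwise take
$\delta,\delta'$ from proposition \ref{prop:Pair}. The group generated by
$s_\delta$ and $s_{\delta'}$ moves $\delta$ to $-\delta$, so
$(\Lambda_i,\Delta_i)$ is a vanishing lattice. With lemma
\ref{lem:Discriminant} this proves part 1.

Parts 2 and 5 are trivial at a node and otherwise follow from theorem
\ref{thm:Quoted}(a) and (d). Part 3 follows from lemma \ref{lem:Occurs},
proposition \ref{prop:Plant} and theorem \ref{thm:Quoted}(b).

For part 4, suppose first that $V_i$ is a point. The morphism of lemma
\ref{lem:Adjacency}(b) is surjective and its kernel lies in the radical. So
$\ov\Lambda_i$ and $\ov\Gamma_i$ are those of an ICIS, and theorem
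\ref{thm:Quoted}(c) applies. Now let $d=2$ and $\dim V_i>0$. If $g\ge3$, part 3
applies. Otherwise we are in one of the two cases of the previous section. If
$\Lambda$ has no positive square, then $\ov\Lambda$ is definite and its isometry
group is finite. If it has at least two, then $\Gamma$ is arithmetic by
proposition \ref{prop:Surface} and lemma \ref{lem:Criterion}.
\end{proof}

\vspace{0.5cm}
One would like part 4 to hold in every even dimension without a condition on
$V_i$. We have not proved this. The open case is that of a component $V_i$ of
positive dimension when $d\ge\max(4,2g-2)$ is even, where the theorem gives only
part 5. Lemma \ref{lem:Criterion} is valid in this range too. What is missing is
a replacement for the smoothing of $C_\tau$ and for the bound in lemma
\ref{lem:Genus}.

\end{document}
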